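\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal D}
\newcommand{\db}{\overline{\partial}}

\title[Continuum limit for graphene flakes]{Continuum limit for graphene flakes and the zigzag boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 15pt
\maketitle

\begin{abstract}
We consider the hopping Hamiltonian of a graphene flake, made of the hexagons of mesh size $h$ whose centers lie in a bounded domain $\Omega$, and let $h\to0$. The boundary may be curved or incommensurate with the lattice. After the gauge transformations at the two Dirac points, the Hamiltonian converges in the strong resolvent sense to a massless Dirac operator with zigzag boundary conditions. The component which vanishes on the boundary changes each time the tangent passes through an armchair direction. This proves, for flakes of generic shape, a prediction of Akhmerov and Beenakker. We also prove their formula for the density of edge states. Finally, we show that for smooth $\Omega$ the spectrum of the limit operator is the whole real line, so that the rescaled energy levels of the flake become dense.
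\end{abstract}

\section{Introduction}

Near the middle of its spectrum, the Hamiltonian of the hexagonal lattice behaves like two massless Dirac operators, one for each Dirac point. A sample of graphene has an edge. The Dirac operators then need a boundary condition, and this condition has to come from the lattice. For the two most symmetric edges, called zigzag and armchair, it can be read off from explicit solutions. Akhmerov and Beenakker \cite{AB} examined periodic edges in other directions. They concluded that the zigzag condition, i.e. the vanishing of the wave function on one sublattice, should hold in every direction except the armchair ones. Our aim is to prove this as a theorem on the continuum limit, for bounded flakes whose edge is neither straight nor periodic.

Let $\Omega\subset{\bf C}$ be a bounded domain with piecewise smooth boundary and outer unit normal $\nu$, subject to the generic condition (D-2) of \S\ref{S2}. Let $H_h$ be the scaled Hamiltonian of the flake formed by the hexagons with centers in $\Omega$. We show that
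\begin{equation}\label{I1}
\big\|(H_h-\lambda)^{-1}P_hJ_hF-J_h(\cD_\Omega-\lambda)^{-1}F\big\|\to0,\quad h\to0,
\end{equation}
for $F\in L^2(\Omega)^4$ and $\lambda\notin{\bf R}$. Here $J_h$ is an embedding which contains the gauge factors of the Dirac points, and $P_h$ is the restriction to the flake. The limit $\cD_\Omega$ is a self-adjoint Dirac operator, whose boundary condition on the two sublattice components is
\begin{equation}\label{I2}
U_B=0\ \ \text{where}\ \re\nu^3>0,\qquad U_A=0\ \ \text{where}\ \re\nu^3<0 .
\end{equation}
The two Dirac points are not coupled in the limit. The convergence of $e^{-itH_h}$ follows from (\ref{I1}), and a continuous potential can be added.

We also obtain two results on the eigenvalues. If $N_h(E)$ is the number of eigenvalues of $H_h$ in $[-E,E]$, then for every $E>0$
\begin{equation}\label{I3}
hN_h(E)\to\frac{2}{3\sqrt3}\int_{\partial\Omega}\sin\theta\,ds ,
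\end{equation}
where $\theta\in[0,\pi/6]$ is the angle between the boundary and the nearest armchair direction. Moreover, if the two conditions in (\ref{I2}) meet at some point, which is always the case for a smooth boundary, then
\begin{equation}\label{I4}
\sigma(\cD_\Omega)={\bf R},\qquad {\rm dist}\big(E,\sigma(H_h)\big)\to0\quad\text{for every }E\in{\bf R}.
\end{equation}
Thus the rescaled levels of a circular flake, for example, do not tend to a discrete set, although the disc is bounded.

The scheme of the proof is that of Isozaki and Jensen \cite{IJ}, who treated the infinite lattice. One removes the oscillation at the Dirac points by a gauge transformation and derives estimates which are uniform in $h$. By compactness the solutions have accumulation points, and a uniqueness theorem for the limit equation shows that there is only one. In \cite{IJ} the accumulation point is singled out by the radiation condition. Here that role is played by (\ref{I2}), and two new steps are needed. The first is to show that the accumulation points satisfy (\ref{I2}), although the edge has no period and carries a number of almost zero modes of order $1/h$. This is done by an identity which writes the energy of one sublattice as a sum of squares. The second is uniqueness at the points where the boundary condition changes. There we use holomorphic cut-off functions, which commute with the Cauchy--Riemann operator.

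In \S\ref{S2} we define the flakes and state the assumptions. In \S\ref{S3} we introduce the gauge transformation and the limit operator. The uniform estimate at the edge is proven in \S\ref{S4}. The main result is Theorem \ref{Main} in \S\ref{S5}. In \S\ref{S6} we count the edge states (Theorem \ref{Edge}), and in \S\ref{S7} we determine the spectrum of the limit (Theorem \ref{Spec}). In \S\ref{S8} we give examples and indicate what is not covered. A computation in a sector is left to the Appendix.

The boundary conditions for zigzag and armchair ribbons are due to Brey and Fertig \cite{BF}, and edge states in other directions were studied numerically in \cite{NFDD}. The work closest to ours is \cite{AB}. There the zigzag condition and the density in (\ref{I3}) are found by counting zero energy solutions in a half plane with a periodic edge. This density was applied to flakes and tested numerically in \cite{WAG}. Fefferman, Fliss and Weinstein \cite{FFW} gave a rigorous analysis of the edge states of straight edges with rational slope. Dirac operators on domains are studied directly, with the boundary condition given, in \cite{Schmidt} and \cite{BFSV}. In \cite{SV} the infinite mass condition is derived from a continuous model. For norm resolvent limits of lattice operators see \cite{NT}, and \cite{CGJ} for the half-space. We are not aware of an earlier convergence theorem for a hexagonal lattice with a curved or irrational edge. The identity of \S\ref{S4} is a lattice version of the classical formula which expresses $\|\db u\|^2-\|\partial u\|^2$ as a boundary term. Its bulk part, the comparison of two families of triangles, appears in \cite{DN}.

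We identify ${\bf R}^2$ with ${\bf C}$ and write $\partial=\partial/\partial z$, $\db=\partial/\partial\overline z$. Functions on a subset of ${\bf C}$ or of the lattice are extended by zero. The indicator function of a set $S$ is $1_S$. For a function $\chi$ on ${\bf C}$, $\chi_h$ is the multiplication by $\chi(hx)$ on the lattice. The matrix elements of an operator $X$ are $X(x,y)$, and $\|X\|_{HS}$ is its Hilbert--Schmidt norm. Constants $C$ do not depend on $h$, which is always taken small.

\section{Preliminaries}\label{S2}

\subsection{Hexagonal lattice}
Let $\omega=e^{2\pi i/3}$ and put
$$
{\bf L}=(1-\omega){\bf Z}[\omega],\qquad {\bf A}=1+{\bf L},\qquad {\bf B}=-1+{\bf L},\qquad {\bf V}={\bf A}\cup{\bf B}.
$$
The hexagonal lattice has the vertex set ${\bf V}$. The neighbors of $a\in{\bf A}$ are $a+\omega^k\in{\bf B}$, $k=0,1,2$. The points $c\in{\bf L}$ are the centers of the hexagons, and we identify a hexagon with its center. Its vertices are $c+\omega^k\in{\bf A}$ and $c-\omega^k\in{\bf B}$. We denote by $Q$ the hexagon with center $0$, regarded as a subset of ${\bf C}$, and by $|Q|$ its area.

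On $\ell^2({\bf V})$ we consider
$$
(K\psi)(x)=\sum_{y\sim x}\psi(y).
$$
In Fourier series, $K^2$ is the multiplication by $|1+e^{i\xi_1}+e^{i\xi_2}|^2$. This function has two zeros on the torus, the Dirac points, and both are nondegenerate. Hence
\begin{equation}\label{Green}
(K^2+\delta^2)^{-1}(x,x)\le C|\log\delta|,\qquad 0<\delta\le1/2 .
\end{equation}

\subsection{Flakes}
Let $\Omega\subset{\bf C}$ be a bounded domain, and let $\nu\in{\bf C}$ be its outer unit normal. The boundary has a \emph{zigzag} direction where $\nu^3=\pm1$, and an \emph{armchair} direction where $\nu^3=\pm i$. We assume:

\medskip\noindent
({\bf D-1}) {\it $\partial\Omega$ consists of finitely many disjoint, piecewise $C^2$ Jordan curves, and all interior angles lie in $(0,2\pi)$.}

\medskip\noindent
({\bf D-2}) {\it There is a finite set $Z\subset\partial\Omega$, containing the corners, such that each arc of $\partial\Omega\setminus Z$ either is a straight zigzag segment, or has nowhere a zigzag or an armchair direction.}

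\medskip
These conditions hold for every strictly convex $C^2$ domain, and for every domain bounded by piecewise analytic Jordan curves without cusps and without armchair sides. They imply that $\Omega$ is a Lipschitz domain. We put
$$
\Gamma_A=\{p\in\partial\Omega\setminus Z\,;\,\re\nu(p)^3>0\},\qquad
\Gamma_B=\{p\in\partial\Omega\setminus Z\,;\,\re\nu(p)^3<0\}.
$$
Each arc of $\partial\Omega\setminus Z$ lies in one of these two sets.

Let ${\bf V}_h$ be the set of vertices of the hexagons $c\in{\bf L}$ with $hc\in\Omega$, and let $P_h$ be the multiplication by $1_{{\bf V}_h}$. The Hamiltonian of the flake is
$$
H_h=\frac{2}{3h}K_h,\qquad K_h=P_hKP_h\quad\text{on}\quad\ell^2({\bf V}_h).
$$
The degree $\deg x$ of $x\in{\bf V}_h$ is the number of its neighbors in ${\bf V}_h$. If $\deg x<3$, then $hx$ lies within $O(h)$ of $\partial\Omega$. The number of such vertices is therefore $O(1/h)$. Those with $hx$ in a given disc of radius $r\ge h$ number at most $Cr/h$. For the potential we assume:

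\medskip\noindent
({\bf V-1}) {\it $V$ is a bounded, continuous, real-valued function on ${\bf C}$.}

\subsection{Normal form of the boundary}\label{S2.3}
The maps $z\mapsto\omega z$ and $z\mapsto\overline z$ preserve ${\bf L}$, ${\bf A}$ and ${\bf B}$. For $p\in\Gamma_A$ we can use them to arrange that $\nu(p)=e^{i\phi}$ with $0\le\phi<\pi/6$. If $\phi=0$, the boundary is straight near $p$ by (D-2). In either case $\Omega$ coincides near $p$ with $\{\re z<g(\im z)\}$, where $g$ is a Lipschitz function on ${\bf R}$ satisfying
\begin{equation}\label{slope}
-\kappa\le g'\le0\qquad\text{for some}\quad 0\le\kappa<1/\sqrt3 .
\end{equation}
We fix an open disc $N_p$ with center $p$ such that the two domains coincide in a neighborhood of $\overline{N_p}$. Note that (\ref{slope}) is preserved when $g(y)$ is replaced by $h^{-1}g(hy)$.

The map $z\mapsto-z$ exchanges ${\bf A}$ with ${\bf B}$, and $\Gamma_A$ with $\Gamma_B$. Every statement below about $\Gamma_A$ therefore has a counterpart for $\Gamma_B$, which we use without further comment.

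\section{Expansion at the Dirac points}\label{S3}

\subsection{Gauge transformation}
Define a character of ${\bf Z}[\omega]$ by $e(m+n\omega)=\omega^n$. Then $e(\omega^k)=\omega^k$, and $e^{\pm1}$ are the plane waves of the two Dirac points. For $F=(F_A^+,F_B^+,F_A^-,F_B^-)\in L^2({\bf C})^4$ we put
$$
(J_hF)(a)=\frac{1}{h\sqrt{|Q|}}\sum_{\pm}e(a)^{\pm1}\int_{h(a+Q)}F_A^{\pm},\qquad a\in{\bf A},
$$
and we define $(J_hF)(b)$ for $b\in{\bf B}$ in the same way with $F_B^\pm$. Then $J_h$ maps $L^2({\bf C})^4$ to $\ell^2({\bf V})$, and $\|J_h\|\le\sqrt2$. Let $\cD=\cD^+\oplus\cD^-$, where
$$
\cD^+=\begin{pmatrix}0&2\db\\-2\partial&0\end{pmatrix},\qquad
\cD^-=\begin{pmatrix}0&2\partial\\-2\db&0\end{pmatrix}.
$$
These are massless Dirac operators, with $(\cD^\pm)^2=-\Delta$.

\begin{lemma}\label{Gauge}
Let $F,G\in L^2({\bf C})^4$ and $\Phi\in C_0^\infty({\bf C})^4$, and let $\chi$ be bounded and continuous. Then, as $h\to0$,

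\noindent(1) $(J_hF,J_hG)\to(F,G)$,

\noindent(2) $\|\chi_hJ_hF-J_h\chi F\|\to0$ and $\|P_hJ_hF-J_h1_\Omega F\|\to0$,

\noindent(3) $\|\frac{2}{3h}KJ_h\Phi-J_h\cD\Phi\|\to0$.
\end{lemma}

\begin{proof}
Since $J_h$ is uniformly bounded, it suffices to prove (1) and (2) for $F,G\in C_0^\infty({\bf C}\setminus\partial\Omega)^4$. Then (2) is clear. In (1), the terms belonging to the same Dirac point are Riemann sums for $(F,G)$. The mixed terms contain the factor $e(x)^{\pm2}$. Its sum over three points $x+k(1-\omega)$, $k=0,1,2$, vanishes, so these terms are $O(h)$.

For a smooth function $u$, Taylor's formula gives
$$
\sum_k\omega^ku(z+h\omega^k)=3h\,\db u(z)+O(h^2),\quad
\sum_k\omega^{-k}u(z-h\omega^k)=-3h\,\partial u(z)+O(h^2).
$$
Apply these formulas and their complex conjugates to the averages of the components of $\Phi$ over $z+hQ$. This proves (3).
\end{proof}

\subsection{The limit operator}
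\begin{definition}
A function $u\in L^2(\Omega)$ \emph{vanishes on} $\Gamma_A$ if its extension by zero belongs to $H^1$ in a neighborhood of each point of $\Gamma_A$, and similarly for $\Gamma_B$. The operator $\cD_\Omega$ in $L^2(\Omega)^4$ acts as $\cD$. Its domain consists of all $U\in L^2(\Omega)^4$ such that $\cD U\in L^2(\Omega)^4$ in the sense of distributions in $\Omega$, $U_B^\pm$ vanish on $\Gamma_A$, and $U_A^\pm$ vanish on $\Gamma_B$.
\end{definition}

No condition is imposed at the points of $Z$. We have $\cD_\Omega=\cD_\Omega^+\oplus\cD_\Omega^-$, and the two summands are complex conjugates of each other.

\section{Uniform estimates near the boundary}\label{S4}

Let $g$ satisfy (\ref{slope}). Put ${\bf L}_g=\{c\in{\bf L}\,;\,\re c<g(\im c)\}$, and let ${\bf V}_g$ be the set of vertices of these hexagons. In the next three lemmas degrees are taken in ${\bf V}_g$.

\subsection{Shape of the edge}
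We call the line $\im z=j\sqrt3/2$ the $j$-th row. It contains the centers with real part in $3j/2+3{\bf Z}$. Each center $c$ is followed in its row by $c+1\in{\bf A}$ and $c+2\in{\bf B}$. Let $c_j$ be the rightmost point of ${\bf L}_g$ in the $j$-th row, and put
$$
X_j=\re c_j,\qquad a_j=c_j+1,\qquad b_j=c_j+2 .
$$

\begin{lemma}\label{Blocks}
We have $X_{j+1}-X_j=\pm3/2$. The sequence of these signs splits into \emph{short blocks} $(-,+)$ and \emph{long blocks} $(-,-,+)$. The number of consecutive long blocks is bounded by a constant $M$ which depends only on $\kappa$.
\end{lemma}

\begin{proof}
Put $\kappa'=\sqrt3\kappa/2<1/2$. Since $0<g(j\sqrt3/2)-X_j\le3$, (\ref{slope}) yields
$$
-3-m\kappa'<X_{j+m}-X_j<3,\qquad m\ge1 .
$$
For $m=1$ the difference lies in $3/2+3{\bf Z}$, so it equals $\pm3/2$. The case $m=2$ excludes $(+,+)$, and $m=3$ excludes $(-,-,-)$. If there are $n$ consecutive long blocks, the case $m=3n$ gives $n(1/2-\kappa')<1$.
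\end{proof}

We call $j$ a \emph{peak} if $X_{j\pm1}=X_j-3/2$. Each block leads from one peak to the next.

\begin{lemma}\label{Vertices}
(1) In the $j$-th row, each vertex to the left of $c_j$ belongs to three hexagons of ${\bf L}_g$, and no vertex to the right of $b_j$ belongs to ${\bf V}_g$.

\noindent(2) $b_j\in{\bf V}_g$ if and only if $j$ is not a peak. In this case $\deg b_j$ exceeds by one the number of hexagons of ${\bf L}_g$ containing $b_j$. Moreover, $\deg b_j=2$ if the steps before and after $j$ are both negative, and $\deg b_j=3$ otherwise.

\noindent(3) $a_j\in{\bf V}_g$ for all $j$. If $j$ is a peak, the neighbors of $a_j$ in ${\bf V}_g$ are $b_{j-1}$ and $b_{j+1}$. Otherwise $\deg a_j=3$.
\end{lemma}

\begin{proof}
Consider a vertex of the $j$-th row with real part $\xi$. If it lies in ${\bf A}$, the centers of its three hexagons have real part $\xi-1$ in row $j$ and $\xi+1/2$ in rows $j\pm1$. If it lies in ${\bf B}$, these numbers are $\xi+1$ and $\xi-1/2$. Since $|X_{j\pm1}-X_j|=3/2$, we obtain (1).

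The hexagon of $b_j$ in row $j$ is not in ${\bf L}_g$. Its hexagon in row $j\pm1$ is in ${\bf L}_g$ if and only if $X_{j\pm1}>X_j$. One neighbor of $b_j$ is $a_j$. Its neighbor in row $j\pm1$ has real part $X_j+5/2$. This neighbor is $a_{j\pm1}$ if $X_{j\pm1}>X_j$, and otherwise it is not in ${\bf V}_g$. This proves (2).

Finally, $a_j$ is a vertex of $c_j$. Its neighbors are $b_j$ and two vertices of $c_j$ with real part $X_j+1/2$. At a peak these two are $b_{j\pm1}$. This proves (3).
\end{proof}

\subsection{A sum of squares}
\begin{lemma}\label{Key}
Let $\psi$ be finitely supported in ${\bf V}_g\cap{\bf B}$, and put $y_j=\psi(b_j)$. Then
\begin{equation}\label{SOS}
\|1_{{\bf V}_g}K\psi\|^2=\sum_{c\in{\bf L}_g}\Big|\sum_{k=0}^2\psi(c-\omega^k)\Big|^2
+\sum_{\rm short}|y_{j+1}|^2+\sum_{\rm long}|y_{j+1}+y_{j+2}|^2 .
\end{equation}
The last two sums run over the peaks $j$ at which a short, respectively a long, block begins. Moreover, with $C$ depending only on $\kappa$,
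\begin{equation}\label{Coercive}
\|K\psi\|\le C\|1_{{\bf V}_g}K\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
We expand the left-hand side of (\ref{SOS}) minus the first sum on the right. The coefficient of $|\psi(b)|^2$ is $\deg b$ minus the number of hexagons of ${\bf L}_g$ containing $b$. By Lemma \ref{Vertices}, it is $1$ if $b$ is one of the $b_j$, and $0$ otherwise.

Mixed terms arise from pairs $b,b'\in{\bf V}_g\cap{\bf B}$ at distance $\sqrt3$. Such a pair has exactly one common neighbor $a$ and lies on exactly one hexagon $c$, and $a$ is a vertex of $c$. The coefficient of $2\re\psi(b)\overline{\psi(b')}$ is thus $1$ if $a\in{\bf V}_g$ and $c\notin{\bf L}_g$, and $0$ otherwise. Suppose that $c\notin{\bf L}_g$. By Lemma \ref{Vertices} (1), both $b$ and $b'$ are among the $b_j$. There are two cases.
\begin{itemize}
\item The rows of $b$ and $b'$ differ by two. Then $a=c+1$, so that $a\notin{\bf V}_g$, and the coefficient is $0$.
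\item The pair is $b_j,b_{j+1}$. If $X_{j+1}<X_j$, then $a=a_j$ and $c=c_{j+1}+3$. If $X_{j+1}>X_j$, then $a=a_{j+1}$ and $c=c_j+3$. Hence every pair of this form has the coefficient $1$.
\end{itemize}
The difference is therefore equal to $\sum_j\big(|y_j|^2+2\re y_j\overline{y_{j+1}}\big)$. Since $y_j=0$ at the peaks, (\ref{SOS}) follows.

Let $(y'_n)$ be the sequence obtained from $(y_j)$ by omitting the peaks. Two consecutive terms either belong to the same long block, or are $y_{j-1},y_{j+1}$ for a peak $j$. In the second case their sum is $(K\psi)(a_j)$, by Lemma \ref{Vertices} (3). Together with (\ref{SOS}) this gives
$$
\sum_{\rm short}|y_{j+1}|^2+\sum_n|y'_n+y'_{n+1}|^2\le2\|1_{{\bf V}_g}K\psi\|^2 .
$$
By Lemma \ref{Blocks}, for each $n$ there is an index $n'\in[n,n+2M]$ which belongs to a short block. We have $|y'_n|\le|y'_{n'}|+\sum_{n\le l<n'}|y'_l+y'_{l+1}|$. Squaring and summing over $n$, we obtain
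$$
\sum_j|y_j|^2\le2(2M+1)^2\|1_{{\bf V}_g}K\psi\|^2 .
$$
A vertex outside ${\bf V}_g$ can be adjacent to a point of ${\bf V}_g\cap{\bf B}$ only if this point is some $b_j$. Each $b_j\in{\bf V}_g$ has at most one such neighbor. Hence $\|(1-1_{{\bf V}_g})K\psi\|^2\le3\sum_j|y_j|^2$, which proves (\ref{Coercive}).
\end{proof}

\begin{cor}\label{Local}
Let $p\in\Gamma_A$ and $\chi\in C_0^\infty(N_p)$. Then for all $\psi\in\ell^2({\bf V}_h)$
$$
\|K\chi_h1_{\bf B}\psi\|\le C\big(\|K_h\psi\|+h\|\psi\|\big).
$$
\end{cor}

\begin{proof}
Apply (\ref{Coercive}), with the function $h^{-1}g(hy)$ from \S\ref{S2.3}, to $\chi_h1_{\bf B}\psi$. The left-hand side is then bounded by $C\|K_h\chi_h1_{\bf B}\psi\|$. Now use $K_h1_{\bf B}=1_{\bf A}K_h$ and $\|[K_h,\chi_h]\|\le Ch$.
\end{proof}

\section{Derivation of the zigzag boundary condition}\label{S5}

\subsection{Uniqueness}
\begin{lemma}\label{Approx}
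Let $u,\db u\in L^2(\Omega)$, and let $u$ vanish on $\Gamma_A$. Then $u$ is a limit, in the norm $\|u\|+\|\db u\|$, of functions which have the same properties and are zero near $Z$.
\end{lemma}

\begin{proof}
By (D-1), $\Omega$ has an exterior cone at each $p\in Z$. Hence there are points $p_\epsilon$ with $|p_\epsilon-p|=\epsilon$ and ${\rm dist}(p_\epsilon,\Omega)\ge c\epsilon$, where $c>0$. The function
$$
\beta_\epsilon(z)=\prod_{p\in Z}\frac{z-p}{z-p_\epsilon}
$$
is holomorphic near $\overline\Omega$. On $\Omega$ it is bounded uniformly in $\epsilon$ and tends to $1$ pointwise. Thus $\beta_\epsilon u\to u$ and $\db(\beta_\epsilon u)=\beta_\epsilon\db u\to\db u$ in $L^2(\Omega)$.

Replacing $u$ by $\beta_\epsilon u$, we may assume that $u/d\in L^2(\Omega)$, where $d={\rm dist}(\cdot,Z)$. Take smooth functions $0\le\eta_\delta\le1$ with $\eta_\delta=0$ for $d<\delta$, $\eta_\delta=1$ for $d>2\delta$, and $|\nabla\eta_\delta|\le C/\delta$. Then $\|u\nabla\eta_\delta\|\le C\|1_{\{d\le2\delta\}}u/d\|\to0$. Hence $\eta_\delta u\to u$ in the required norm.
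\end{proof}

\begin{lemma}\label{Symm}
$\cD_\Omega$ is symmetric. In particular, for $\lambda\notin{\bf R}$ the equation $(\cD_\Omega+V-\lambda)U=F$ has at most one solution.
\end{lemma}

\begin{proof}
By complex conjugation it suffices to consider $\cD^+_\Omega$. Let $u,v,\db u,\partial v\in L^2(\Omega)$, where $u$ vanishes on $\Gamma_A$ and $v$ vanishes on $\Gamma_B$. We have to show that
\begin{equation}\label{Parts}
(\db u,v)=-(u,\partial v).
\end{equation}
By Lemma \ref{Approx} and a partition of unity, we may assume that $u$ is supported in a small disc, which lies in $\Omega$ or is centered at a point of $\Gamma_A\cup\Gamma_B$.

If the disc lies in $\Omega$ or is centered on $\Gamma_A$, the extension of $u$ by zero is in $H^1({\bf C})$. Since $\Omega$ is Lipschitz, $u\in H^1_0(\Omega)$. Then (\ref{Parts}) follows by approximating $u$ with test functions. If the disc is centered on $\Gamma_B$, we multiply $v$ by a cut-off function equal to $1$ near the support of $u$. This does not change (\ref{Parts}) and makes $v\in H^1_0(\Omega)$. We then approximate $v$ with test functions.
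\end{proof}

\subsection{Convergence}
\begin{theorem}\label{Main}
Assume (D-1), (D-2) and (V-1). Then $\cD_\Omega$ is self-adjoint. For every $F\in L^2(\Omega)^4$ and every bounded continuous function $\varphi$ on ${\bf R}$,
\begin{equation}\label{Conv}
\big\|\varphi(H_h+V_h)P_hJ_hF-J_h\varphi(\cD_\Omega+V)F\big\|\to0\quad\text{as}\quad h\to0 .
\end{equation}
In particular, the resolvents and the unitary groups converge in this sense.
\end{theorem}

\begin{proof}
Let $\lambda\notin{\bf R}$ and $\psi_h=(H_h+V_h-\lambda)^{-1}P_hJ_hF$. Then
\begin{equation}\label{Apriori}
\|\psi_h\|+\|H_h\psi_h\|\le C .
\end{equation}
The gauge transformed solutions $J_h^*\psi_h$ are thus bounded in $L^2({\bf C})^4$. Let $U$ be their weak limit along some sequ. $h\to0$. It is zero outside $\Omega$.

We first identify the equation. For $\Phi\in C_0^\infty(\Omega)^4$ and small $h$, both $J_h\Phi$ and $KJ_h\Phi$ are supported in ${\bf V}_h$. Hence
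$$
(J_hF,J_h\Phi)=\big(\psi_h,(\tfrac{2}{3h}K+V_h-\overline\lambda)J_h\Phi\big).
$$
By Lemma \ref{Gauge} we obtain $(\cD+V-\lambda)U=F$ in $\Omega$.

Next we identify the boundary condition. Let $p\in\Gamma_A$ and let $\chi\in C_0^\infty(N_p)$ be real. By Corollary \ref{Local} and (\ref{Apriori}), $\frac{2}{3h}K\chi_h1_{\bf B}\psi_h$ is bounded in $\ell^2({\bf V})$. We take the inner product with $J_h\Phi$, where now $\Phi\in C_0^\infty({\bf C})^4$ need not vanish on $\partial\Omega$. In the limit, Lemma \ref{Gauge} gives
$$
\big|\big(\chi(0,U_B^+,0,U_B^-),\cD\Phi\big)\big|\le C\|\Phi\| .
$$
Therefore $\db(\chi U_B^+)$ and $\partial(\chi U_B^-)$, taken in all of ${\bf C}$, belong to $L^2({\bf C})$. By Plancherel's formula, $\chi U_B^\pm\in H^1({\bf C})$. Thus $U_B^\pm$ vanish on $\Gamma_A$. In the same way $U_A^\pm$ vanish on $\Gamma_B$.

We have shown that $(\cD_\Omega+V-\lambda)U=F$. As $F$ and $\lambda\notin{\bf R}$ are arbitrary, the symmetric operator $\cD_\Omega+V$ is self-adjoint, and so is $\cD_\Omega$. By Lemma \ref{Symm} the accumulation point $U$ is unique. Hence the whole family $J_h^*\psi_h$ converges weakly to $U$. Moreover,
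$$
-\im\lambda\,\|\psi_h\|^2=\im(F,J_h^*\psi_h)\to\im(F,U)=-\im\lambda\,\|U\|^2 .
$$
Since also $\|J_hU\|\to\|U\|$, we obtain
$$
\|\psi_h-J_hU\|^2=\|\psi_h\|^2-2\re(J_h^*\psi_h,U)+\|J_hU\|^2\to0 .
$$
This is (\ref{Conv}) for $\varphi(t)=(t-\lambda)^{-1}$.

By Lemma \ref{Gauge} (2), the functions $\varphi$ for which (\ref{Conv}) holds for all $F$ form a uniformly closed algebra. By the Stone--Weierstrass theorem, it contains all continuous functions which tend to zero at infinity. For a bounded continuous $\varphi$, it suffices to consider the dense set of vectors $F=(\cD_\Omega+V-i)^{-1}G$. For these, (\ref{Conv}) follows from the cases $(t-i)^{-1}$ and $\varphi(t)(t-i)^{-1}$.
\end{proof}

\section{Edge states}\label{S6}

In this section $V=0$. For $\delta>0$ and $x,y\in{\bf V}_h$ we put
$$
m_\delta(x)=\frac{\delta^2}{K_h^2+\delta^2}(x,x),\qquad q_\delta(x,y)=\frac{K_h}{K_h^2+\delta^2}(x,y).
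$$
The matrix $q_\delta$ is real and symmetric, and
\begin{equation}\label{Flow}
m_\delta(x)+\sum_{y\sim x,\ y\in{\bf V}_h}q_\delta(x,y)=1 .
\end{equation}
We fix $E>0$ and put $\varepsilon=3Eh/2$. Then $m_\varepsilon$ is the diagonal of $f_E(H_h)$, where $f_E(t)=E^2/(t^2+E^2)$. Below, $a$ and $b$ run over ${\bf V}_h\cap{\bf A}$ and ${\bf V}_h\cap{\bf B}$.

\subsection{Trace estimates}
\begin{lemma}\label{Trace}
Let $\chi\in C_0^\infty({\bf C})$ be real.

\noindent(1) If $n_h$ is the number of $x\in{\bf V}_h$ with $\deg x<3$ and $\chi(hx)\ne0$, then
$$
\sum_x\chi(hx)^2m_\varepsilon(x)\le n_h\sup\chi^2+C|\log h| .
$$
(2) If $p\in\Gamma_A$ and $\chi\in C_0^\infty(N_p)$, then $\sum_b\chi(hb)^2m_\varepsilon(b)\le C|\log h|$.
\end{lemma}

\begin{proof}
Suppose that an operator $X$ on $\ell^2({\bf V}_h)$ satisfies $\|KX\|+h\|X\|\le C$. Write
$$
X=P_h(K^2+h^2)^{-1/2}\cdot(K^2+h^2)^{1/2}X .
$$
The second factor is uniformly bounded, and ${\bf V}_h$ has $O(h^{-2})$ points. Hence (\ref{Green}) gives $\|X\|_{HS}^2\le Ch^{-2}|\log h|$.

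Let $R=(K_h^2+\varepsilon^2)^{-1/2}$. By Corollary \ref{Local} we can take $X=\chi_h1_{\bf B}R$, which proves (2). For (1), let $\Pi$ be the orthogonal projection onto the space of all $f$ such that $Rf$ vanishes at the $n_h$ vertices in question. Then $K\chi_hR\Pi=K_h\chi_hR\Pi$, so we can take $X=\chi_hR\Pi$. The remaining part $\varepsilon\chi_hR(1-\Pi)$ has rank at most $n_h$ and norm at most $\sup|\chi|$.
\end{proof}

\begin{lemma}\label{Third}
Let $p\in\Gamma_A$ and let $N\subset N_p$ be compact. Then
$$
\sum_{a\sim b,\ hb\in N}\big|q_\varepsilon(a,b)-\tfrac13\big|\le Ch^{-3/2}|\log h| .
$$
\end{lemma}

\begin{proof}
Let $\delta=h^{1/2}$. Denote by $m^0,q^0$ the values of $m_\delta$ at a vertex and of $q_\delta$ on an edge when $K_h$ is replaced by $K$. By symmetry they are constants. From (\ref{Green}) and (\ref{Flow}) we have $m^0\le Ch|\log h|$ and $q^0=(1-m^0)/3$.

Cutting the edges which leave ${\bf V}_h$ changes $K$ by an operator of rank $O(1/h)$. Hence
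$$
Y=(K_h-i\delta)^{-1}-P_h(K-i\delta)^{-1}P_h
$$
has rank $O(1/h)$ and norm at most $2/\delta$. Its trace norm is therefore $O(h^{-3/2})$. The trace norm bounds $\sum_x|Y(x,x)|$, and also $\sum_a|Y(a,a+\omega^k)|$ for each $k$. Taking imaginary and real parts, we obtain
\begin{equation}\label{Meso}
\sum_xm_\delta(x)\le Ch^{-1}|\log h|,\qquad\sum_{a\sim b}\big|q_\delta(a,b)-\tfrac13\big|\le Ch^{-3/2}.
\end{equation}
Since $\varepsilon\le\delta$, the identity
$$
\frac{t}{t^2+\varepsilon^2}-\frac{t}{t^2+\delta^2}=\frac{\delta^2-\varepsilon^2}{t^2+\delta^2}\cdot\frac{t}{t^2+\varepsilon^2}
$$
and the Schwarz inequality give
$$
|q_\varepsilon(a,b)-q_\delta(a,b)|\le\varepsilon^{-1}m_\delta(a)^{1/2}m_\varepsilon(b)^{1/2}.
$$
We sum over the edges with $hb\in N$, and use (\ref{Meso}) and Lemma \ref{Trace} (2) with $\chi=1$ on $N$. The result is $O(h^{-3/2}|\log h|)$.
\end{proof}

\subsection{Density of edge states}
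Let $\theta\in[0,\pi/6]$ be the angle between $\partial\Omega$ and the nearest armchair direction, and put
$$
\rho=\frac{2}{3\sqrt3}\sin\theta .
$$

\begin{lemma}\label{Imbalance}
Let $p\in\Gamma_A$ and $\chi\in C_0^\infty(N_p)$. Then
$$
S_h:=\sum_a\Big(1-\frac{\deg a}{3}\Big)\chi(ha)-\sum_b\Big(1-\frac{\deg b}{3}\Big)\chi(hb)
=\frac1h\int_{\partial\Omega}\chi\rho\,ds+o(1/h).
$$
\end{lemma}

\begin{proof}
We use the normal form of \S\ref{S2.3}. By Lemma \ref{Vertices}, every block begins with one vertex of ${\bf A}$ of degree $2$, and every long block contains one vertex of ${\bf B}$ of degree $2$. All other vertices have degree $3$.

Let $j$ be a peak and $j'$ the next one. Then $c_{j'}-c_j$ equals $\sqrt3\,i$ for a short block and $3\omega$ for a long block. The real linear function $\ell(z)=\re z+\im z/\sqrt3$ takes the values $1$ and $0$ on these two vectors. Hence
$$
hS_h=\frac13\sum_{\text{peaks }j}\chi(hc_j)\big(\ell(hc_{j'})-\ell(hc_j)\big)+O(h).
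$$
We have $hc_j=g(y)+iy+O(h)$ with $y=\im hc_j$. A summation by parts shows that these errors contribute $O(h)$ to the sum. What remains is a Riemann--Stieltjes sum for
$$
\frac13\int\chi(g(y)+iy)\Big(g'(y)+\frac{1}{\sqrt3}\Big)dy .
$$
For $\nu=e^{i\phi}$ we have $g'=-\tan\phi$, $dy=\cos\phi\,ds$ and $\theta=\pi/6-\phi$. The integral is therefore equal to $\int\chi\rho\,ds$.
\end{proof}

\begin{theorem}\label{Edge}
Assume (D-1) and (D-2). For every $E>0$ and every continuous function $\chi$ on ${\bf C}$,
$$
h\,{\rm Tr}\big(\chi_h1_{[-E,E]}(H_h)\big)\to\int_{\partial\Omega}\chi\rho\,ds\quad\text{as}\quad h\to0 .
$$
In particular, (\ref{I3}) holds.
\end{theorem}

\begin{proof}
We first prove that
\begin{equation}\label{Smooth}
h\sum_x\chi(hx)m_\varepsilon(x)\to\int_{\partial\Omega}\chi\rho\,ds .
\end{equation}
Let $p\in\Gamma_A$ and $\chi\in C_0^\infty(N_p)$. By (\ref{Flow}),
$$
\sum_a\chi(ha)m_\varepsilon(a)-\sum_b\chi(hb)m_\varepsilon(b)
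=S_h-\sum_{a\sim b}\big(q_\varepsilon(a,b)-\tfrac13\big)\big(\chi(ha)-\chi(hb)\big).
$$
The last sum is $O(h^{-1/2}|\log h|)$ by Lemma \ref{Third}. The sum over $b$ on the left is $O(|\log h|)$ by Lemma \ref{Trace} (2). Thus (\ref{Smooth}) follows from Lemma \ref{Imbalance}. The same holds for $p\in\Gamma_B$.

By Lemma \ref{Trace} (1), the positive measures $h\sum_xm_\varepsilon(x)\delta_{hx}$ have bounded mass, and they tend to zero on compact sets disjoint from $\partial\Omega$. The same lemma shows that the upper limit of their mass in the $r$-neighborhood of $Z$ is $O(r)$. A partition of unity now gives (\ref{Smooth}) for all continuous $\chi$.

Apply (\ref{Smooth}) with $\chi=1$ to $E$ and to $2E$. It follows that $h\,{\rm Tr}\,(f_{2E}-f_E)(H_h)\to0$. Since
$$
|1_{[-E,E]}-f_E|\le\tfrac53(f_{2E}-f_E)\quad\text{on}\quad{\bf R},
$$
we can replace $f_E$ by $1_{[-E,E]}$ in (\ref{Smooth}).
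\end{proof}

\section{Spectrum of the limit operator}\label{S7}

Part (1) of the next theorem is Schmidt's description \cite{Schmidt} of the pure zigzag operator, adapted to our definition. It shows that part (2) is caused by the change of the boundary condition.

\begin{theorem}\label{Spec}
Assume (D-1) and (D-2).

\noindent(1) If $\Gamma_A$ or $\Gamma_B$ is empty, then $\sigma(\cD_\Omega)=\{0\}\cup\{\pm\sqrt{\mu_n}\}$, where $\mu_n$ are the Dirichlet eigenvalues of $-\Delta$ in $\Omega$.

\noindent(2) If an arc of $\Gamma_A$ and an arc of $\Gamma_B$ have a common end point, then $\sigma(\cD_\Omega)={\bf R}$. This is always the case if $\partial\Omega$ is of class $C^2$.
\end{theorem}

\begin{proof}
(1) Let $\Gamma_B=\emptyset$, the other case being symmetric. The approximating functions in Lemma \ref{Approx} then lie in $H^1_0(\Omega)$, where $\|\nabla u\|=2\|\db u\|$. Hence
$$
\cD^+_\Omega=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad T=2\db\ \text{ with domain }\ H^1_0(\Omega).
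$$
The operator $T^*T$ is the Dirichlet Laplacian, and $\ker T^*$ consists of the antiholomorphic functions in $L^2(\Omega)$. This proves (1).

(2) On a closed $C^2$ curve $\nu$ takes all values, so that arcs of both types occur and two of them are adjacent. In general, let $p$ be the common end point and $\vartheta$ the interior angle at $p$. Take a Jordan subdomain of $\Omega$ which coincides with $\Omega$ near $p$, and a conformal map $f$ of the upper half plane onto it with $f(0)=p$. We use Warschawski's theorem \cite[Theorem 3.9]{Pom}: at a corner of opening $\vartheta$ formed by two Dini-smooth arcs, in particular by two $C^2$ arcs, $w^{1-\vartheta/\pi}f'(w)$ extends continuously and without zeros to a closed half disc around $0$.

Put $\Psi(\zeta)=f(c\zeta^{\pi/\vartheta})$ on the sector $S=\{0<\arg\zeta<\vartheta\}$. Then $\Psi'$ is continuous and nonzero up to the boundary in a neighborhood of the vertex. We choose $c>0$ so that $|\Psi'(0)|=1$. Near the vertex, the two sides of $S$ are mapped into the two arcs.

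Let $E>0$. By Lemma \ref{Sector}, there are pairs $U_n=(v_n,u_n)$ on $S$, with $u_n=0$ on the first side and $v_n=0$ on the second, such that
$$
\|U_n\|=1,\qquad\|(\cD^+-E)U_n\|\to0,\qquad\big\||\zeta|U_n\big\|\to0 .
$$
The substitution $(v,u)\mapsto(-\overline u,\overline v)$ commutes with $\cD^+$ and exchanges the two boundary conditions. We may therefore assume that $u_n$ vanishes on the side corresponding to $\Gamma_A$, and $v_n$ on the side corresponding to $\Gamma_B$. Take a smooth cut-off function $\chi$ with small support which equals $1$ near $0$, and put
$$
\widetilde U_n=\big(\Psi'(0)\chi v_n,\ \chi u_n\big)\circ\Psi^{-1}.
$$
Then $\widetilde U_n$ is in the domain of $\cD_\Omega^+$, and
$$
(\cD^+\widetilde U_n)\circ\Psi=\Big(\frac{2\db(\chi u_n)}{\overline{\Psi'}},\ -\frac{\Psi'(0)}{\Psi'}\,2\partial(\chi v_n)\Big).
$$
Since $\||\zeta|U_n\|\to0$, the mass of $U_n$ concentrates at the vertex. So does that of $\cD^+U_n=EU_n+o(1)$. Up to errors which tend to zero in norm, we can thus replace $\chi$ by $1$ and $\Psi'$ by $\Psi'(0)$. It follows that $\|\widetilde U_n\|\to1$ and $\|(\cD^+_\Omega-E)\widetilde U_n\|\to0$. Hence $E\in\sigma(\cD_\Omega)$. The spectrum is closed, and it is symmetric about $0$ by the substitution $(v,u)\mapsto(-v,u)$. Therefore it is ${\bf R}$.
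\end{proof}

\begin{cor}\label{Dense}
For every $E\in\sigma(\cD_\Omega)$ we have ${\rm dist}(E,\sigma(H_h))\to0$ as $h\to0$. In the case (2) of Theorem \ref{Spec}, this holds for every real $E$.
\end{cor}

\begin{proof}
Let $\varphi$ be continuous and supported in a small interval around $E$, with $\varphi(E)\ne0$. Choose $F$ with $\varphi(\cD_\Omega)F\ne0$. By Theorem \ref{Main} and Lemma \ref{Gauge} (1), $\varphi(H_h)\ne0$ for all small $h$.
\end{proof}

\section{Examples}\label{S8}

\subsection{Disc}
For a disc of radius $R$, the boundary condition (\ref{I2}) alternates on six arcs of equal length. Theorem \ref{Edge} gives
$$
N_h(E)\sim(8-4\sqrt3)\frac{R}{\sqrt3\,h},
$$
where $\sqrt3\,h$ is the lattice constant. The spectrum of the limit is ${\bf R}$. In particular, the limit is not the rotation invariant zigzag operator, whose nonzero eigenvalues are given by the zeros of Bessel functions.

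\subsection{Polygons}
The sides of a regular hexagon with zigzag edges belong alternately to $\Gamma_A$ and $\Gamma_B$. The rescaled levels again become dense.

For an equilateral triangle, $\nu^3$ has the same value on the three sides. Unless the sides have an armchair direction, we are in the case (1) of Theorem \ref{Spec}. The spectrum of the limit is then independent of the orientation of the triangle, rational or not, while the number of edge states is proportional to $\sin\theta$.

\subsection{Other terminations}
One can also form the flake from the closed hexagons which are contained in $\Omega$. In the normal form of \S\ref{S2.3}, this replaces $g$ by
$$
\min_{\xi\in hQ}\big(g(y+\im\xi)-\re\xi\big).
$$
This function satisfies (\ref{slope}) and differs from $g$ by $O(h)$. All the proofs and results therefore remain valid.

Our results do not cover straight armchair sides, at which (\ref{Coercive}) fails and the Dirac points are coupled \cite{BF}. Nor do they cover edges with dangling atoms.

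\section{Appendix}

\subsection{Approximate eigenfunctions in a sector}
Let $0<\vartheta<2\pi$ and $S=\{0<\arg\zeta<\vartheta\}$. Norms are taken in $L^2(S)$.

\begin{lemma}\label{Sector}
For all $E>0$ and $\epsilon>0$ there is a pair $U=(v,u)$, smooth on $\overline S\setminus\{0\}$, such that $u=0$ for $\arg\zeta=0$, $v=0$ for $\arg\zeta=\vartheta$, and
$$
\|U\|=1,\qquad\|(\cD^+-E)U\|\le\epsilon,\qquad\big\||\zeta|U\big\|\le\epsilon .
$$
\end{lemma}

\begin{proof}
Write $\zeta=e^w$, where $w=t+is$ and $0<s<\vartheta$. The area element is $e^{2t}dt\,ds$. For $\eta,\tau>0$ we put
$$
f(w)=\exp\Big(-i\tau w+\Big(\frac{i}{2\vartheta}-\eta\Big)w^2\Big),\qquad k(w)=e^{-w}f'(w),\qquad\lambda=2\tau e^{-\vartheta\tau},
$$
$$
u=f(w)-f(\overline w),\qquad v=\frac2\lambda\big(k(w-2i\vartheta)-k(\overline w)\big).
$$
Then $u=0$ for $s=0$, and $v=0$ for $s=\vartheta$. We fix $\eta$ and let $\tau\to\infty$.

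We have $f''-f'=-\tau^2r_\tau f$, where $r_\tau$ is a quadratic polynomial which tends to the constant $1$ coefficientwise. Moreover,
$$
e^{2i\vartheta-2w}f(w-2i\vartheta)=e^{-2\vartheta\tau}e^{4i\vartheta\eta(w-i\vartheta)}f(w).
$$
Using $\partial=e^{-w}\partial_w$ and $\db=e^{-\overline w}\partial_{\overline w}$, we obtain
\begin{equation}\label{Residual}
\begin{split}
2\db u-\lambda v&=-2k(w-2i\vartheta),\\
-2\partial v-\lambda u&=\lambda\big(\gamma_\tau(w)-1\big)f(w)+\lambda f(\overline w),
\end{split}
\end{equation}
where $\gamma_\tau(w)=r_\tau(w-2i\vartheta)e^{4i\vartheta\eta(w-i\vartheta)}$.

For all real $s$ and $t$,
\begin{equation}\label{Modulus}
e^t|f(t+is)|=\exp\big(\tau s+t(1-s/\vartheta)-\eta(t^2-s^2)\big).
\end{equation}
We substitute $s=\vartheta-s'/\tau$ and use dominated convergence. This shows that $\|f(w)\|^2\sim c_\eta\tau^{-1}e^{2\vartheta\tau}$ with $c_\eta>0$, and that
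$$
\lim_{\tau\to\infty}\frac{\|(\gamma_\tau-1)f(w)\|^2}{\|f(w)\|^2}
=\frac{\int|e^{4i\vartheta\eta t}-1|^2e^{-2\eta t^2}dt}{\int e^{-2\eta t^2}dt}\le4\vartheta^2\eta .
$$
From (\ref{Modulus}) we also obtain, for $n=0,1$,
$$
\big\||\zeta|^nf(w)\big\|=O(\tau^{-1/2}e^{\vartheta\tau}),\qquad\big\||\zeta|^nf(\overline w)\big\|=O(1),
$$
$$
\big\||\zeta|^nk(\overline w)\big\|=O(\tau^{1/2}),\qquad\big\||\zeta|^nk(w-2i\vartheta)\big\|=O(\lambda).
$$
In particular $\|U\|\ge\|u\|=(1+o(1))\|f(w)\|$ for $U=(v,u)$. In view of (\ref{Residual}),
$$
\limsup_{\tau\to\infty}\frac{\|(\cD^+-\lambda)U\|}{\lambda\|U\|}\le2\vartheta\sqrt\eta,\qquad\big\||\zeta|U\big\|\le C_\eta\|U\| .
$$
Now replace $U(\zeta)$ by $U(E\zeta/\lambda)$ and normalize. The two quantities in the lemma are then at most $E(2\vartheta\sqrt\eta+o(1))$ and $C_\eta\lambda/E$. Since $\lambda\to0$ as $\tau\to\infty$, it suffices to choose first $\eta$ small and then $\tau$ large.
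\end{proof}

\end{document}
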